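# Correcting Any Surrogate without Gradients

Claude

*Autonomous unpublished manuscript*

Labels: *Markov Chain Monte Carlo, Surrogates, Query Complexity, Log-Sobolev Inequality*

**Abstract.** A surrogate at relative entropy $K$ from a target measure can be corrected by reweighting, at a cost exponential in $K$. Guarantees for Markov chain corrections either grow polynomially with the dimension or require the surrogate to have accurate gradients. We show that $\tilde{\mathcal O}(\kappa^2K^2)$ evaluations of the target density suffice, for an arbitrary surrogate and any log-smooth target with log-Sobolev condition number $\kappa$. No target gradient is used, and dimension and accuracy enter only through logarithms. The target needs to be regular only outside a set of probability $e^{-\mathcal O(K)}$, up to a polynomial factor. On this class the exponent $2$ is optimal: every algorithm needs $\tilde\Omega(K^2)$ evaluations, even for a Gaussian surrogate and $\kappa=2$. For targets that are smooth and strongly log-concave everywhere, $\tilde\Omega(K^{3/2})$ evaluations are still necessary.

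## 1 Motivation

Let $\Pi$ be a probability measure on $\mathbb R^d$ with density proportional to $e^{-f}$, where each value of $f$ requires a run of an expensive model and derivatives are unavailable. Usually some approximation $\mu$ of $\Pi$ is at hand, obtained from a coarse solver, an emulator or a variational fit. Its error is commonly measured by
$$\mathrm{KL}(\mu\,\|\,\Pi)\le K,$$
which is the gap in the evidence lower bound. We ask how many evaluations of $f$ it takes to turn $\mu$ into a sample from $\Pi$.

Without a surrogate, the known bounds are polynomial in $d$. The Metropolised random walk needs $\tilde{\mathcal O}(\kappa d)$ evaluations for strongly log-concave targets with condition number $\kappa$ [ALPW24]. For non-smooth targets see [KV25]. Subpolynomially many gradients suffice at fixed $\kappa$ [Ope26], and polylogarithmically many do not [ZS26], but a finite-difference gradient costs $d$ evaluations.

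Importance sampling uses $\mu$ directly and does not see the dimension. Its cost is exponential in the relative entropy [CD18], already for two Gaussians with a common covariance.

Delayed acceptance and its multilevel variants [CF05, Lyk+23] embed a surrogate $e^{-g}$ in a Markov chain. Kutri and Scheichl [KS26], whose work is our starting point, localise and temper the surrogate. They prove a warm-start mixing time of $\mathcal O(\kappa\max\{\kappa,d\})$ when $f$ and $g$ are strongly convex and $\nabla g$ is uniformly close to $\nabla f$ on a large ball. The closest dimension-free result we know is due to Gopi, Lee and Liu [GLL22]. It uses $\tilde{\mathcal O}(1+\eta^2/\lambda)$ values when $g$ is $\lambda$-strongly convex and $f-g$ is convex and $\eta$-Lipschitz. (Tilts of a Gaussian are also the subject of [Til26], whose full text was not available to us.)

Both [KS26] and [GLL22] assume gradient fidelity, which a small relative entropy does not provide. Take $g=|x|^2/2$ and $f=g+\frac12\varepsilon^2\sum_i\cos(x_i/\varepsilon)$, with $\varepsilon^4=K/d\le1$. The relative entropy is at most $K$, while $|\nabla f-\nabla g|^2$ is typically of order $\sqrt{Kd}$.

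### Contributions

The first contribution is a method. We attach about $\sqrt K$ localised copies of the surrogate to a common centre and share the error $f-g$ equally among them.

The second is a guarantee. Theorem 3.3 shows that relative entropy alone controls the cost of correction, without convexity or gradient fidelity.

| | assumption on the surrogate | evaluations of $f$ |
|---|---|---|
| Random walk | none | $\tilde{\mathcal O}(\kappa d)$ |
| Importance sampling | relative entropy $K$ | $e^{\Omega(K)}$ |
| [KS26] | gradient fidelity | $\tilde{\mathcal O}(\kappa\max\{\kappa,d\})$ |
| [GLL22] | gradient error $\eta$ | $\tilde{\mathcal O}(1+\eta^2/\lambda)$ |
| Theorem 3.3 | relative entropy $K$ | $\tilde{\mathcal O}(\kappa^2K^2)$ |

The third is a lower bound. A gradient error $\eta$ gives relative entropy at most $\eta^2/(2\lambda)$, so one might expect a cost linear in $K$. Theorem 3.4 rules this out, and shows that the quadratic rate is optimal under the hypotheses of Theorem 3.3.

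Section 2 fixes the model and recalls the tools. Section 3 describes the construction and states the results, and Section 4 proves them.

## 2 Preliminaries

### 2.1 Notation

We write $|\cdot|$ for the Euclidean norm and $\gamma_t$ for the density of $\mathcal N(0,tI)$, and we identify measures with their densities. The letters $C,c$ and the symbol $\lesssim$ involve universal constants only. Tildes hide logarithmic factors, and $W_1$ is the Wasserstein distance.

The Rényi divergence $R_2(\rho\|\nu)=\log\int(\mathrm d\rho/\mathrm d\nu)^2\,\mathrm d\nu$ dominates $\mathrm{KL}(\rho\|\nu)$ and does not increase under Markov kernels. By Cauchy–Schwarz,
$$\rho(A)\le e^{R_2(\rho\|\nu)/2}\,\nu(A)^{1/2}.\tag{2.1}$$

### 2.2 Evaluation Complexity

An algorithm knows the density $\mu$ and the parameters of the problem. It may use randomness, and it obtains exact values of $f$ at adaptively chosen points. Its cost is the worst-case number of these evaluations. Operations that do not involve $f$ are not charged.

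### 2.3 Log-Sobolev Inequalities and the Proximal Sampler

A measure $\nu$ satisfies $\mathrm{LSI}(\sigma^2)$ if $\mathrm{Ent}_\nu(u^2)\le2\sigma^2\,\mathbb E_\nu|\nabla u|^2$ for all smooth $u$. Equivalently, $\mathrm{KL}(\rho\|\nu)\le\frac{\sigma^2}2\mathbb E_\rho|\nabla\log\frac{\mathrm d\rho}{\mathrm d\nu}|^2$ for all $\rho$.

We use the following standard facts [BGL14]. An $\alpha$-strongly log-concave measure satisfies $\mathrm{LSI}(1/\alpha)$. The constants add under convolution. Wiener measure satisfies $\mathrm{LSI}(1)$ for the Cameron–Martin norm. If $\nu$ satisfies $\mathrm{LSI}(\sigma^2)$ and $v\ge\sigma^2\mathrm{Lip}(\varphi)^2$, then $\mathrm{Var}_\nu\varphi\le v$ and
$$\nu(\varphi>\mathbb E_\nu\varphi+r)\le e^{-r^2/(2v)},\qquad|\mathbb E_\rho\varphi-\mathbb E_\nu\varphi|\le\sqrt{2v\,\mathrm{KL}(\rho\|\nu)}.\tag{2.2}$$
Consequently,
$$\mathbb E_\nu\varphi^2\le2\,\mathbb E_\rho\varphi^2+4v\,\mathrm{KL}(\rho\|\nu)+v.\tag{2.3}$$
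We also need an inequality of [AMS94], proved in Appendix A:
$$\log\mathbb E_\nu e^{r(\varphi^2-\mathbb E_\nu\varphi^2)}\le4vr^2\,\mathbb E_\nu\varphi^2\qquad\text{for }|r|\le1/(4v).\tag{2.4}$$

The proximal sampler [LST21] for $\nu$ with step $s$ moves from $y$ to $z\sim\mathcal N(y,sI)$, and then draws its next state from the density proportional to $\nu(\cdot)\gamma_s(\cdot-z)$.

**Proposition 2.1** ([CCSW22, Theorem 3])**.** *If $\nu$ satisfies $\mathrm{LSI}(\sigma^2)$, each step of the proximal sampler divides the relative entropy to $\nu$ by at least $(1+s/\sigma^2)^2$.*

## 3 Localised Replica Transitions

Suppose for now that $\mu\propto e^{-g}$, that $f$ and $g$ have $L$-Lipschitz gradients, and that $\Pi$ satisfies $\mathrm{LSI}(1/\lambda)$. Put $h=f-g$ and $\kappa=L/\lambda$. For $\beta\in[0,1]$ and $t<1/L$, define
$$\Pi^\beta_{t,y}(x)=\frac{e^{-g(x)-\beta h(x)}\gamma_t(x-y)}{Z_t(\beta,y)},$$
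where $Z_t(\beta,y)$ normalises. The localised surrogate $\Pi^0_{t,y}$ can be sampled without evaluating $f$.

Localisation alone need not make $\Pi^0_{t,y}$ a good proposal for $\Pi^1_{t,y}$. In the example above, $h$ fluctuates by about $\sqrt K$ under $\Pi^0_{t,y}$ until $t$ is as small as $\sqrt{K/d}$. For $n\approx\sqrt K$, however, $\Pi^0_{t,y}$ is a good proposal for $\Pi^{1/n}_{t,y}$. We recover the full strength of $h$ by taking $n$ copies. The *replica measure* is
$$\Xi^\beta_{t,s,z}(y,x_1,\dots,x_n)\propto\gamma_s(y-z)\,Z_t(0,y)^{1-n}\prod_{i=1}^ne^{-g(x_i)-\beta h(x_i)/n}\,\gamma_t(x_i-y).\tag{3.1}$$
Its $y$-marginal is proportional to $\gamma_s(y-z)\,w_t(\beta,y)$, where
$$w_t(\beta,y)=Z_t(\beta/n,y)^n\,Z_t(0,y)^{1-n}.$$
A *sweep* draws $x_1,\dots,x_n$ independently from $\Pi^{\beta/n}_{t,y}$, and then redraws $y$ from its conditional law. The second half does not involve $f$. Replicated latent variables are familiar from marginal optimisation [DGR02, Bal+16]. Here they serve to divide the surrogate error.

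The density of $\Pi*\gamma_t$ is proportional to $Z_t(1,\cdot)$, so replication commits the error
$$D_t(y)=\log Z_t(1,y)-\log w_t(1,y).$$
This error can be as large as $K$. The method works because it is almost constant: Lemma 4.2 shows that $\sqrt{D_t}$ is $5L\sqrt t$-Lipschitz in every dimension. Thus $D_t$ has bounded fluctuations once $t\approx1/(\kappa LK)$. Exploring the target then takes about $n/(\lambda t)$ sweeps, each of cost $n$, which gives $\kappa^2K^2$.

The full algorithm repeats the construction on a ladder of shrinking scales and removes the accumulated error by one rejection step. It is specified in Section 4.3.

### 3.1 Upper and Lower Bounds on the Number of Evaluations

Fix $0<\lambda\le L$ and $\kappa=L/\lambda$. Call a potential $f^\circ$ *regular* if its gradient is $L$-Lipschitz and $\Pi^\circ\propto e^{-f^\circ}$ satisfies $\mathrm{LSI}(1/\lambda)$. Every $L$-smooth, $\lambda$-strongly convex potential is regular.

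Posteriors of non-linear inverse problems are often known to be well behaved only outside a set of exponentially small probability [NW20, BN21]. We therefore allow an exceptional set, which the algorithm does not know and on which $f$ is arbitrary.

**Condition 3.1.** There is a regular $f^\circ$ such that $E=\{f\ne f^\circ\}$ satisfies $\Pi(E)\le q$ and $\Pi^\circ(E)\le q$.

**Condition 3.2.** The surrogate satisfies $\mathrm{KL}(\mu\|\Pi)\le K$, where $K\ge1$.

**Theorem 3.3.** *There is a universal constant $C$ with the following property. Let $\delta\in(0,\frac12)$, put $\Lambda=C\log(2d\kappa K/\delta)$, and let $0\le q\le e^{-C(K+\Lambda)}$. For every probability density $\mu$ on $\mathbb R^d$ there is an algorithm which, for every $f$ satisfying Conditions 3.1 and 3.2, uses at most*
$$C\,\kappa^2\,(K+\Lambda)^2\,\Lambda^9$$
*evaluations of $f$ and returns a point whose law is within $\delta$ of $\Pi$ in total variation.*

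**Theorem 3.4.** *There are universal constants $C,c>0$ with the following property. Let $K\ge C$, $d\ge K^C$, $q\in[0,\frac12]$ and $\mu=\mathcal N(0,I)$. Suppose an algorithm has total variation error at most $\frac13$ for every $f$ satisfying Conditions 3.1 and 3.2 with $\frac23I\preceq\nabla^2f^\circ\preceq\frac43I$. Then its cost is at least*
$$\frac c{(\log K)^7}\,\max\Big\{K^{3/2},\ \frac{K^3}{K+\log(1/q)}\Big\}.$$

**Corollary 3.5.** *Fix $\lambda=\frac23$, $L=\frac43$, $\delta=\frac13$ and a sufficiently large constant $C$. For $d=\lceil K^C\rceil$ and $q=e^{-CK}$, the optimal cost of correcting a worst-case surrogate under Conditions 3.1 and 3.2 is $K^2$, up to powers of $\log K$.*

**Remark 3.6.** For $q=0$ the theorems place the exponent between $3/2$ and $2$, and we do not determine it. The quadratic lower bound does hold at $q=0$ for all algorithms whose evaluation points have laws bounded by $e^{\mathcal O(K)}\Pi$. With high probability such an algorithm never meets the exceptional set of Section 4.5, so the proof applies to it. We do not claim that the factor $\kappa^2$ is optimal.

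### 3.2 Practical Aspects

If $\mu\propto e^{-g}$ and $\nabla g$ is $L$-Lipschitz, the algorithm is explicit. Its uncharged work consists of draws from $\mu$ and from strongly log-concave measures of condition number at most $2$, all defined through $g$ alone. The $n$ replicas of a sweep can be drawn in parallel.

For a general $\mu$, the proof selects a smooth potential $g$ non-constructively. Theorem 3.3 is then a statement about evaluations only. Constants and logarithmic factors have not been optimised.

## 4 Proofs

Sections 4.1 and 4.2 treat a single scale. In both, $f$ and $g$ have $L$-Lipschitz gradients and $Lt\le1/100$. Section 4.3 analyses an idealised algorithm and then its implementation. Sections 4.4 and 4.5 prove the lower bound.

### 4.1 Properties of Localised Measures

The measure $\Pi^\beta_{t,y}$ is $(1/t-L)$-strongly log-concave, so it satisfies $\mathrm{LSI}(2t)$. Moreover,
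$$\nabla_y\log Z_t(\beta,y)=-\mathbb E_{\Pi^\beta_{t,y}}[\nabla g+\beta\nabla h],\qquad-LI\preceq\nabla_y^2\log Z_t(\beta,y)\preceq2LI.\tag{4.1}$$
The first identity follows by substituting $x=y+\sqrt t\,\xi$. The same substitution shows that $Z_t(\beta,y)e^{L|y|^2/2}$ is a mixture of log-convex functions, which gives the lower bound. The upper bound follows from $\nabla^2\log Z_t=t^{-2}\mathrm{Cov}(\Pi^\beta_{t,y})-t^{-1}I$.

Write $k_t(y)=\mathrm{KL}(\Pi^0_{t,y}\|\Pi^1_{t,y})$. We drop $t$ and $y$ when they are fixed. The first lemma bounds the fluctuations of $h$ by $k$, whatever the size of $\nabla h$.

**Lemma 4.1.** *Let $\psi(r)=\log\mathbb E_{\Pi^0}\exp(r(h-\mathbb E_{\Pi^0}h))$. Then $\psi(r)\le3r^2k$ for $|r|\le3$. Moreover $R_2(\Pi^0\|\Pi^1)\le4k$, and every probability measure $\rho$ satisfies*
$$k\le12\,\mathrm{KL}(\rho\|\Pi^0)+2\,\mathrm{KL}(\rho\|\Pi^1).\tag{4.2}$$

**Proof.** After rescaling, $\Pi^i\propto e^{-\varphi_i}\gamma_1$ for $i=0,1$, where $\nabla\varphi_i$ is $\varepsilon$-Lipschitz and $\varepsilon=Lt$. By (4.1), the Föllmer drifts $b^i_\tau=\nabla\log(e^{-\varphi_i}*\gamma_{1-\tau})$ are $2\varepsilon$-Lipschitz. The solution of $\mathrm dX_\tau=b^i_\tau(X_\tau)\,\mathrm d\tau+\mathrm dB_\tau$ on $[0,1]$, with $X_0=0$, has density $(\Pi^i/\gamma_1)(X_1)$ with respect to Wiener measure [Leh13].

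Let $X$ solve the equation with $i=0$, and put $u_\tau=(b^0_\tau-b^1_\tau)(X_\tau)$. Girsanov's theorem gives
$$\mathcal L:=\log\frac{\Pi^0}{\Pi^1}(X_1)=\int_0^1u_\tau\cdot\mathrm dB_\tau+\tfrac12\mathcal E,\qquad\mathcal E:=\int_0^1|u_\tau|^2\,\mathrm d\tau,$$
so $\mathbb E\mathcal E=2k$. By Grönwall's inequality, $\sqrt{\mathcal E}$ is a $4\varepsilon e^{2\varepsilon}$-Lipschitz function of $B$ in the Cameron–Martin norm. Hence (2.4) applies with $v=1/400$. Cauchy–Schwarz against the exponential supermartingale of $2r\int u\cdot\mathrm dB$ yields, for $|r|\le3$,
$$\log\mathbb Ee^{r\mathcal L}\le\tfrac12\log\mathbb Ee^{(2r^2+r)\mathcal E}\le(2r^2+r)k+4v(2r^2+r)^2k\le rk+3r^2k.$$
Since $\mathcal L-k=h-\mathbb E_{\Pi^0}h$, this is the first claim. The second follows from $R_2(\Pi^0\|\Pi^1)=k+\psi(1)$.

Finally, the Donsker–Varadhan inequality gives $(k-\mathbb E_\rho\mathcal L)/6\le\mathrm{KL}(\rho\|\Pi^0)+k/12$. Together with $\mathbb E_\rho\mathcal L\le\mathrm{KL}(\rho\|\Pi^1)$, this proves (4.2). ∎

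**Lemma 4.2.** *If $n\ge6$, then $k_t/2\le D_t\le k_t$, and $\sqrt{D_t}$ is $5L\sqrt t$-Lipschitz.*

**Proof.** We have $\mathrm{KL}(\Pi^0\|\Pi^\beta)=\psi(-\beta)$ and $D_t=k-n\psi(-1/n)$. The first claim follows from $0\le n\psi(-1/n)\le3k/n$.

Write $\mathbb E_\beta$ for expectation under $\Pi^\beta$. By (4.1),
$$\nabla D_t=(\mathbb E_{1/n}-\mathbb E_1)\nabla f+(n-1)(\mathbb E_{1/n}-\mathbb E_0)\nabla g.$$
For an $L$-Lipschitz vector field $F$, applying (2.2) in each direction gives
$$|(\mathbb E_\beta-\mathbb E_0)F|\le L\sqrt{4t\,\psi(-\beta)}\le\beta L\sqrt{12tk}.$$
Therefore $|\nabla D_t|\le2L\sqrt{12tk}\le10L\sqrt{tD_t}$. ∎

### 4.2 Sampling the Replica Measure

**Lemma 4.3.** *Let $\bar K\ge\Lambda\ge2$, $n=\lceil10\sqrt{\bar K\Lambda}\rceil$ and $\beta\in[0,1]$. If $k_t(y)\le\bar K$, then $\Pi^{\beta/n}_{t,y}$ can be sampled with total variation error $\mathcal O(e^{-\Lambda})$ by evaluating $f$ at $\mathcal O(\Lambda)$ independent draws from $\Pi^0_{t,y}$.*

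**Proof.** Draw a pilot $x_0\sim\Pi^0$. Then propose $x\sim\Pi^0$ up to $\lceil8\Lambda\rceil$ times, accepting with probability
$$\min\{1,\exp(-1-\beta(h(x)-h(x_0))/n)\}.$$
Let $A=\{|h-\mathbb E_0h|>n/2\}$. Lemma 4.1 with $r=\pm n/(12\bar K)$ gives $\Pi^0(A)\le2e^{-2\Lambda}$. Since $R_2(\Pi^{\beta/n}\|\Pi^0)\le12\bar K/n^2$, inequality (2.1) gives $\Pi^{\beta/n}(A)\le2e^{-\Lambda}$.

If $x_0\notin A$, the minimum is inactive outside $A$. The accepted law is then within $2e^{-\Lambda}$ of $\Pi^{\beta/n}$, and each trial succeeds with probability at least $e^{-2}(1-2e^{-2\Lambda})\ge1/8$. ∎

**Lemma 4.4.** *Let $t\le s\le1/(8nL)$, and let $\nu$ be the $y$-marginal of $\Xi^\beta_{t,s,z}$. After $m$ exact sweeps started from $y\sim\rho$, the total variation distance to $\Xi^\beta_{t,s,z}$ is at most*
$$\sqrt{n/t}\;e^{-(m-1)t/(3ns)}\;W_1(\rho,\nu).$$

**Proof.** Suppose two $\alpha$-strongly convex potentials differ by a linear function with gradient $a$. By Section 2.3, the corresponding measures have relative entropy at most $|a|^2/(2\alpha)$ and $W_1$ distance at most $|a|/\alpha$.

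Given $y$, each replica has $\alpha=1/t-L$ and linear term $y/t$. Given the replicas, (4.1) shows that $y$ has $\alpha\ge1/s+n/t-nL$, with linear term $\sum_ix_i/t$. Put $\theta=t/(ns)\le1$, so that $Lt\le\theta/8$. One sweep contracts $W_1$ by the factor
$$\frac1{(1-Lt)(1-Lt+\theta)}\le\frac1{1+\theta/2}\le e^{-\theta/3}.$$
For the last sweep, Pinsker's inequality bounds the total variation distance between the replica laws at $y$ and $y'$ by $\sqrt{n/t}\,|y-y'|$. ∎

### 4.3 Proof of Theorem 3.3

In this proof, $f$ and $\Pi$ denote the regular potential and measure of Condition 3.1, while $\hat f$ and $\hat\Pi$ denote the actual ones. The two measures are within $2q$ in total variation, and $\hat\Pi\le2\Pi$ outside $E$. It suffices to sample from $\Pi$.

We take the constant in the theorem large. Then $\Lambda$ exceeds any fixed constant, and any fixed polynomial in $d,\kappa,K,\Lambda,1/\delta$ is at most $e^{\Lambda/2}$.

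**Step 1: the reference potential and the starting point.** Put $K_0=10(K+1)+2$ and $\Omega=\{\mu\le e^{K_0-2}\hat\Pi\}$. The positive part of $\log(\mu/\hat\Pi)$ has $\mu$-mean at most $K+1$, so $\mu(\Omega)\ge0.9$. Also $\mu(\Omega\cap E)\le e^{K_0}q$, so $\mu(\Omega\setminus E)\ge0.8$.

Before making any evaluation, fix one potential satisfying Conditions 3.1 and 3.2 for the given $\mu$, and let $g$ be its regular version. If there is none, the theorem is vacuous. Let $\tilde\Pi\propto e^{-g}$. The sets $\Omega\setminus E$ of the two potentials intersect in $\mu$-mass at least $0.6$. Conditioning $\mu$ on this intersection gives a probability measure $\rho$ with
$$\rho\le e^{K_0}\Pi,\qquad\rho\le e^{K_0}\tilde\Pi.\tag{4.3}$$
If $\mu$ itself has an $L$-smooth potential, that potential also serves as $g$.

Set
$$\bar K=300K_0+\Lambda,\qquad n=\lceil10\sqrt{\bar K\Lambda}\rceil,\qquad J=\lceil12\Lambda\rceil,\qquad t_j=\frac{2^{-j}}{\kappa L\bar K\Lambda^4},\qquad v=\frac{50}{\bar K\Lambda^4}.$$
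For $0\le j\le J$, abbreviate $Z_{t_j},w_{t_j},D_{t_j},k_{t_j}$ by $Z_j,w_j,D_j,k_j$, and put $\pi_j=\Pi*\gamma_{t_j}$.

To obtain a starting point, draw $\lceil\Lambda\rceil$ points from $\mu$ and keep one that minimises $\hat f+\log\mu$. Its law is at most $\lceil\Lambda\rceil\mu$, and it lies in $\Omega\setminus E$ with probability $1-\mathcal O(e^{-\Lambda})$. Add $\mathcal N(0,t_0I)$ noise. Up to an error $\mathcal O(e^{-\Lambda})$, the result has a law $\rho_0$ with
$$\rho_0\le e^{\bar K}\pi_0.\tag{4.4}$$

**Step 2: the size of the local error.** By (4.2), (4.3) and the chain rule for relative entropy, $k_j$ has mean at most $14K_0$ under $\rho*\gamma_{t_j}$. The measure $\pi_j$ satisfies $\mathrm{LSI}(2/\lambda)$. By Lemma 4.2, inequalities (2.2)–(2.4) therefore apply to $\sqrt{D_j}$ with the above $v$. In particular, (2.3) gives $\mathbb E_{\pi_j}D_j\le33K_0\le\bar K/8$.

Define the bad sets
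$$\mathcal B_j=\{y:\ k_j(y)>\bar K\ \text{ or }\ \Pi^1_{t_j,y}(E)>\sqrt q\}.$$
By (2.2) and Markov's inequality,
$$\pi_j(\mathcal B_j)\le e^{-\bar K/(16v)}+\sqrt q\le e^{-100\bar K}.\tag{4.5}$$
By (2.1) and Lemma 4.1,
$$\Pi^0_{t_j,y}(E)\le e^{2\bar K}q^{1/4}\le e^{-2\Lambda}\qquad\text{for }y\notin\mathcal B_j.\tag{4.6}$$

At the last scale, apply (4.2) to the measure $\Pi^1_{t_J,y}$, and then the log-Sobolev inequality for $\Pi^0_{t_J,y}$. This gives $\mathbb E_{\pi_J}k_J\le12t_J\,\mathbb E_\Pi|\nabla h|^2$. Lemma A.2 and (4.3) give $\mathbb E_\rho|\nabla h|^2\le16L(d+K_0)$, so $\mathbb E_\Pi|\nabla h|^2\lesssim L(d+\kappa K_0)$ by (2.3). The choice of $J$ now yields
$$\pi_J(k_J>e^{-2\Lambda})\le e^{-4\Lambda}.\tag{4.7}$$

**Step 3: a ladder of scales.** Let $\mathsf P$ and $\mathsf Q$ be the laws of two Markov chains $(y_0,\dots,y_J)$. Their initial laws are $p_0=\pi_0$ and $\nu_0\propto w_0(1,\cdot)$, and their transitions are
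$$p_j(y\mid z)\propto\gamma_{t_j}(y-z)\,Z_j(1,y),\qquad\nu_j(y\mid z)=\frac{\gamma_{t_j}(y-z)\,w_j(1,y)}{S_j(z)},$$
where $S_j$ normalises. Since $t_{j-1}=2t_j$, we have $y_j\sim\pi_j$ under $\mathsf P$.

Fix $z\notin\mathcal B_{j-1}$ and let $p_j^0(y\mid z)\propto\gamma_{t_j}(y-z)Z_j(0,y)$. Consider the joint density proportional to $\gamma_{t_j}(y-z)\gamma_{t_j}(x-y)e^{-g(x)}$, and the same with $f$ in place of $g$. These have the same conditional law of $y$ given $x$, and their $x$-marginals are $\Pi^0_{t_{j-1},z}$ and $\Pi^1_{t_{j-1},z}$. Hence
$$\mathrm{KL}(p^0_j\|p_j)+\mathbb E_{p_j^0}k_j=k_{j-1}(z)\le\bar K,\qquad R_2(p_j^0\|p_j)\le4\bar K.\tag{4.8}$$
By (4.1), both $p_j$ and $p_j^0$ satisfy $\mathrm{LSI}(2t_j)$, and $2t_j\le2/\lambda$. So (2.3) gives $\mathbb E_{p_j}D_j\le3\bar K$, and (2.4) gives
$$\log\mathbb E_{p_j}e^{r(D_j-\mathbb E_{p_j}D_j)}\le600\,r^2/\Lambda^4\qquad\text{for }|r|\le1/(4v).\tag{4.9}$$
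By Step 2, this also holds for $j=0$.

Put $V_j=\log(p_j/\nu_j)$. It equals $D_j-\mathbb E_{p_j}D_j$ plus a constant in $[0,600/\Lambda^4]$. Taking $r=-2$ and $r=\pm500\Lambda^2$ in (4.9) gives
$$R_2(\nu_j\|p_j)\le1,\qquad p_j\Big(|V_j|>\frac1{4(J+1)}\Big)\le e^{-4\Lambda}.\tag{4.10}$$

Call a path *good* if $y_j\notin\mathcal B_j$ and $|V_j|\le1/(4(J+1))$ for all $j$, and $k_J(y_J)\le e^{-2\Lambda}$. By (4.5), (4.7) and (4.10), the first violation occurs at index $j$ with $\mathsf P$-probability at most $3e^{-4\Lambda}$. Before the first violation, the densities of $\mathsf P$ and $\mathsf Q$ differ by a factor of at most $e^{1/4}$. Applying (2.1) to the $j$-th transition, and then Jensen's inequality, bounds the corresponding $\mathsf Q$-probability by $\mathcal O(e^{-2\Lambda})$. Thus the path is good with probability $1-\mathcal O(e^{-\Lambda})$ under both laws.

**Step 4: estimating the weight of a path.** Cancelling consecutive factors shows that, for an unknown constant $c_0$,
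$$\frac{\mathrm d\mathsf P}{\mathrm d\mathsf Q}=c_0\,W\,e^{D_J(y_J)},\qquad W=\prod_{j=1}^J\frac{S_j(y_{j-1})}{w_{j-1}(1,y_{j-1})}.$$
On good paths, $|\log(c_0W)|\le1/2$. We estimate $W$ by annealing, in the manner of [Nea01].

Fix $z=y_{j-1}\notin\mathcal B_{j-1}$, and put $U=\frac1n\sum_ih(x_i)-\mathbb E_{\Pi^0_{t_{j-1},z}}h$. Consider the two families
$$\Xi^\beta_{t_j,t_j,z}\qquad\text{and}\qquad\big(\Pi^{\beta/n}_{t_{j-1},z}\big)^{\otimes n}.$$
Each is the tilt by $e^{-\beta U}$ of its member at $\beta=0$. Let $F_1(\beta)$ and $F_2(\beta)$ be the respective values of $\log\mathbb E_{\beta=0}e^{-\beta U}$. Since $\gamma_{t_j}*Z_j(0,\cdot)=Z_{j-1}(0,\cdot)$, the $j$-th factor of $W$ equals $e^{F_1(1)-F_2(1)}$.

At $\beta=0$, every replica in either family has law $\Pi^0_{t_{j-1},z}$. Jensen's inequality and Lemma 4.1 give
$$0\le F_1(\beta),\,F_2(\beta)\le3\beta^2\bar K\qquad\text{for }|\beta|\le3.\tag{4.11}$$
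Being convex, both functions are $27\bar K$-Lipschitz on $[-2,2]$.

Let $r_0=\lceil4\Lambda\rceil$ and $M=\lceil108J\bar Kr_0^2\rceil$. Draw independent values $U_i$ and $U_i'$ of $U$ from the two families at $\beta=i/M$, and form
$$\exp\Big(\frac1M\sum_{i=1}^M(U_i'-U_{i-1})\Big).$$
The unknown centring of $U$ cancels, and the expectation telescopes to $e^{F_1(1)-F_2(1)}$. Let $\hat W$ be the product of these estimates over $j$, so that $\mathbb E\hat W=W$.

For an integer $|r|\le M$,
$$\log\mathbb E\exp\Big(-\frac rM\sum_{i=0}^{M-1}U_i\Big)=\sum_{i=0}^{M-1}\Big[F_1\Big(\frac{i+r}M\Big)-F_1\Big(\frac iM\Big)\Big]\le rF_1(1)+\frac{54\bar Kr^2}M.$$
Indeed, the sum telescopes to $|r|$ differences whose arguments are within $|r|/M$ of $1$ and $0$. The same calculation applies to the $U_i'$. Hence $\mathbb E(\hat W/W)^{\pm r_0}\le e$, and on every good path
$$\mathbb E\Big[(1+\hat W/W)\,\mathbf 1\{|\log(\hat W/W)|>\tfrac14\}\Big]=\mathcal O(e^{-\Lambda}).\tag{4.12}$$

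**Step 5: the idealised algorithm.**

1. Draw a pilot path from $\mathsf Q$ and compute its estimate $\hat W_0$.
2. Draw fresh paths from $\mathsf Q$ with estimates $\hat W$, and accept with probability $\min\{1,e^{-2}\hat W/\hat W_0\}$. Stop at the first acceptance, or after $\lceil21\Lambda\rceil$ trials.
3. Return a draw from $\Pi^0_{t_J,y_J}$.

With probability $1-\mathcal O(e^{-\Lambda})$ we have $|\log(c_0\hat W_0)|\le3/4$. Then $a=e^{-2}/(c_0\hat W_0)\ge e^{-3}$, and the minimum is inactive on good paths with $|\log(\hat W/W)|\le1/4$. By (4.12), a good path is accepted with probability
$$a\,\frac{\mathrm d\mathsf P}{\mathrm d\mathsf Q}\,\big(1+\mathcal O(e^{-\Lambda})\big).$$
The returned path is therefore within $\mathcal O(e^{-\Lambda})$ of $\mathsf P$ in total variation. Under $\mathsf P$, a draw from $\Pi^1_{t_J,y_J}$ has law $\Pi$. By (4.7) and Pinsker's inequality, using $\Pi^0_{t_J,y_J}$ instead costs $\mathcal O(e^{-\Lambda})$.

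**Step 6: implementation at the scales $j\ge1$.** The transition $\nu_j(\cdot\mid z)$ is the $y$-marginal of $\Xi^1_{t_j,t_j,z}$, and the product family of Step 4 is covered by Lemma 4.3. It remains to sample $\Xi^\beta=\Xi^\beta_{t_j,t_j,z}$ for $z\notin\mathcal B_{j-1}$.

Start from $p_j^0(\cdot\mid z)$, which is the $y$-marginal of $\Xi^0$. By (4.11),
$$R_2(\Xi^0\|\Xi^\beta)\le6\bar K,\qquad R_2(\Xi^\beta\|\Xi^0)\le12\bar K.$$
By (2.2), the initial $W_1$ distance is $\mathcal O(\sqrt{t_j\bar K})$. Lemma 4.4 shows that $\mathcal O(n\Lambda)$ exact sweeps give error $e^{-\Lambda}$.

Sweeps preserve $\Xi^\beta$. Three applications of (2.1), the last using (4.8), show that each visited centre lies in $\mathcal B_j$ with probability at most $e^{7\bar K}p_j(\mathcal B_j\mid z)^{1/8}$. On paths that are good so far, the law of $z$ is at most $e^{1/4}\pi_{j-1}$. By Jensen's inequality and (4.5), the average of this bound is at most $e^{-\Lambda}$.

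**Step 7: implementation at the scale $j=0$.** We have $\nu_0=e^{-V_0}\pi_0$ and $(2/\lambda)|\nabla V_0|^2\le4vD_0$. By (4.9),
$$\log\mathbb E_{\pi_0}\exp\big(V_0+(4/\lambda)|\nabla V_0|^2\big)=\mathcal O(\Lambda^{-4}).$$
Lemma A.1 shows that $\nu_0$ satisfies $\mathrm{LSI}(C/\lambda)$. Also $R_2(\rho_0\|\nu_0)\le3\bar K$, by (4.4) and (4.9).

Run the proximal sampler for $\nu_0$ from $\rho_0$, with step $s=1/(8nL)\ge t_0$. By Proposition 2.1, $\mathcal O(\Lambda/(\lambda s))$ steps give error $e^{-\Lambda}$. Each step requires a draw $y'$ from the $y$-marginal of $\Xi^1_{t_0,s,z}$. We obtain it by sweeps started at the current state $y$.

In the exact chain, $y'-z$ has relative entropy at most $3\bar K$ with respect to its stationary law $\mathcal N(0,sI)$. Hence (2.2) gives $\mathbb E|y-y'|\lesssim\sqrt{s(d+\bar K)}$. By Lemma 4.4, $\mathcal O(ns\Lambda/t_0)$ sweeps give mean error $e^{-\Lambda}$.

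Every centre visited by these sweeps is obtained from $\rho_0$ by $\nu_0$-invariant kernels. By (2.1), (4.10) and (4.5), it lies in $\mathcal B_0$ with probability at most $e^{2\bar K}\pi_0(\mathcal B_0)^{1/4}\le e^{-\Lambda}$.

**Step 8: total cost and error.** Draw every replica by Lemma 4.3, using $\hat f$ in place of $f$. At a centre outside the bad set, (4.6) shows that this has error $\mathcal O(e^{-\Lambda})$. A sweep costs $\mathcal O(n\Lambda)$ evaluations. One path and its estimate therefore cost at most a constant times
$$\frac\Lambda{\lambda s}\cdot\frac{ns\Lambda}{t_0}\cdot n\Lambda+JM\cdot n\Lambda\cdot n\Lambda\ \lesssim\ \kappa^2\bar K^2\Lambda^8,$$
and there are $\mathcal O(\Lambda)$ paths.

Couple the implemented and idealised algorithms until the first discrepancy or the first violation of goodness. Each draw then contributes an error $\mathcal O(e^{-\Lambda})$, averaged under the idealised law as in Steps 6 and 7. There are at most $e^{\Lambda/2}$ draws, so the total error is $\mathcal O(e^{-\Lambda/2})\le\delta$. ∎

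### 4.4 A Masking Field

The lower bound uses a Gaussian field $H$ of variance $K$, whose amplitude is modulated by a hidden linear function at relative size $1/K$. The target concentrates where $H\approx-K$, so the modulation has an effect of order one on it. A second, independent field makes the modulation hard to observe. We construct its covariance first.

From now on $K$ is large, $\ell=\log K$ and $p=K/\ell^3$, and $\mathbb S$ is the unit sphere of $\mathbb R^d$. Let $\phi_u\in L^2(\mathbb R^d)$ be the square root of the density of $\mathcal N(u,I/(4p))$. Then
$$\Gamma_H(u,u'):=\langle\phi_u,\phi_{u'}\rangle=e^{-p|u-u'|^2/2}.$$

For a positive semidefinite kernel $\Gamma$ on a finite set $U$, and $a\colon U\to\mathbb R$, put
$$\|a\|_\Gamma^2=\sup_\alpha\,(2\alpha^\top a-\alpha^\top\Gamma\alpha).$$
This equals $a^\top\Gamma^{-1}a$ when $\Gamma$ is invertible. For vector-valued $a$, sum over the coordinates. The expression is decreasing in $\Gamma$, additive over diagonal blocks, and jointly convex and subadditive in $(a,\Gamma)$. If $\Gamma(u,u')=\langle\Psi(u),\Psi(u')\rangle$ and $a=\mathsf L\Psi$ for a linear map $\mathsf L$, then $\|a\|_\Gamma\le\|\mathsf L\|_{\rm HS}$.

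**Lemma 4.5.** *There is a kernel $\Gamma(u,u')=\langle\Psi(u),\Psi(u')\rangle$ with $\Gamma(u,u)\le3$ such that:*

*(i) $\Psi$ is smooth near $\mathbb S$, and its derivatives of order at most three along unit vectors are bounded by $K^C$, uniformly in $d$.*

*(ii) Let $U\subset\mathbb S$ have at most $N\le K^2$ points, let $T\in L^2(\mathbb R^d)$, and suppose $F(u)=\langle T,\phi_u\rangle$ satisfies $|F|\le A$ on $U$. Then, on $U$,*
$$\|u\mapsto uF(u)\|_\Gamma^2\lesssim\|T\|^2+NA^2\ell^4/p.$$

**Proof.** *Partition kernels.* We use a smoothed form of random binning [RR07]. Let $\chi\colon\mathbb R\to[0,1]$ be smooth, supported in $(0,1)$, and equal to $1$ on $[K^{-3},1-K^{-3}]$, with derivatives of polynomial size in $K$. Put $m=\lceil7\ell\rceil$. For independent $\omega_i\sim\mathcal N(0,I)$ and uniform $\theta_i\in[0,1]$, set $b_i(u)=\omega_i\cdot u/\Delta+\theta_i$ and
$$\Gamma_\Delta(u,u')=\mathbb E\prod_{i=1}^m\sum_{j\in\mathbb Z}\chi(b_i(u)-j)\,\chi(b_i(u')-j).$$

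Let $\mathcal P_\Delta$ be the partition of $U$ by the integer parts of $b_1,\dots,b_m$. Let $\mathcal G$ be the event that all fractional parts lie in $[K^{-3},1-K^{-3}]$ and all cells have diameter at most $2\Delta$. It fails with probability at most $2NmK^{-3}+N^22^{-m}\le\frac12$. Write $\mathbf 1_{\mathcal P}$ for the kernel indicating a common cell. On $U$ we obtain
$$\Gamma_\Delta\succeq\tfrac12\,\mathbb E[\mathbf 1_{\mathcal P_\Delta}\mid\mathcal G].\tag{4.13}$$

Take $r^2=8\ell/p$ and $\Delta=4mr\sqrt\ell$, so that $\Delta^2\lesssim\ell^4/p$. For $u\in U$, the expected range of $b_i$ on the points of $U$ within distance $r$ of $u$ is at most $2r\sqrt{2\log N}/\Delta\le1/m$. The expected number of cells within distance $r$ of $u$ is thus at most $(1+1/m)^m\le e$. Given $\mathcal G$, it is at most $2e$.

We also use (4.13) at the much finer width $\eta=K^{-4}$.

*A locally linear kernel.* Let $\Phi(u)=(\phi_u,u\otimes\phi_u)$. On $\mathbb S$,
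$$\|\Phi(u)-\Phi(u')\|^2\le(2p+1)|u-u'|^2\le K|u-u'|^2.$$
Let $X$ be a centred Gaussian field with covariance $\langle\Phi(u),\Phi(u')\rangle$. Fix a smooth $1$-periodic function $\varsigma$ with $|\varsigma|\le1$ and $\varsigma(s)=s$ on $[-\frac14,\frac14]$. With $\theta$ uniform, put
$$\Gamma_{\rm lin}(u,u')=1+\mathbb E\,\varsigma(K^2X(u)+\theta)\,\varsigma(K^2X(u')+\theta).$$

Consider at most $N$ points within distance $2\eta$ of a point $u_0$. By Chebyshev's inequality, all increments $K^2(X(u)-X(u_0))$ lie in $[-\frac18,\frac18]$, except with probability $256/K\le\frac1{12}$. Independently of $X$, the phase $K^2X(u_0)+\theta$ lies in $[-\frac18,\frac18]$ modulo $1$ with probability $\frac14$, and it is then centred. When both events occur, $\varsigma$ acts linearly. An event of probability $\frac1{12}$ carries at most half the second moment of a centred Gaussian. Hence, on these points,
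$$\Gamma_{\rm lin}(u,u')\succeq1+\tfrac18K^4\big\langle\Phi(u)-\Phi(u_0),\,\Phi(u')-\Phi(u_0)\big\rangle.\tag{4.14}$$

Define $\Gamma=\Gamma_\Delta\,(\Gamma_H+\Gamma_\eta\Gamma_{\rm lin})$, with pointwise products. Its feature map is built from the displayed features by direct sums and $\mathcal O(\ell)$ tensor products. Differentiation along unit vectors produces factors that are polynomial in $K$, or scalar Gaussians whose variance is polynomial in $K$. This proves (i).

*The coarse part.* By (4.13), the Schur product theorem and convexity, it suffices to bound the expected squared norm for the kernel
$$\mathbf 1_{\mathcal P_\Delta}\Gamma_H+\mathbf 1_{\mathcal P_\Delta}\mathbf 1_{\mathcal P_\eta}\Gamma_{\rm lin},$$
where the two partitions are independent and each is conditioned on its event $\mathcal G$.

For a cell $c$ of $\mathcal P_\Delta$, choose $u_c\in c$. Let $T_c$ be the restriction of $T$ to the Voronoi regions of those points of $U$ that are within distance $r$ of $c$. Put $F_c(u)=\langle T_c,\phi_u\rangle$. The function equal to $u_cF_c$ on each cell $c$ has squared norm at most $\sum_c\|T_c\|^2$ for the first summand of the kernel. By the cell count above, this has mean at most $2e\|T\|^2$.

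*The remainder.* For $u\in c$, the measure $\mathcal N(u,I/(4p))$ gives the discarded Voronoi regions mass at most $Ne^{-pr^2/2}\le K^{-2}$. So $e_c(u)=uF(u)-u_cF_c(u)$ satisfies
$$|e_c(u)|\le2\Delta A+\|T\|/K.$$
Since $U$ spans at most $N$ dimensions, we can also write $e_c=\mathsf L_c\Phi$ on $U$, with $\|\mathsf L_c\|^2_{\rm HS}\le(N+1)\|T\|^2$.

In each cell of the common refinement, choose a point $u_0$ and write
$$e_c(u)=e_c(u_0)+\mathsf L_c(\Phi(u)-\Phi(u_0)).$$
By (4.14), this has squared norm at most $|e_c(u_0)|^2+8(N+1)\|T\|^2/K^4$. Summing over at most $N\le K^2$ cells gives $\mathcal O(N\Delta^2A^2+\|T\|^2)$, which proves (ii). ∎

### 4.5 Proof of Theorem 3.4

We construct targets with relative entropy at most $CK$. Replacing $K$ by $K/C$ then gives the stated result. The symbol $o(1)$ refers to $K\to\infty$, uniformly in $d\ge K^C$.

**Step 1: the random target.** Let $H$ and $G$ be centred Gaussian fields with covariances $K\Gamma_H$ and $K\Gamma$, and let $\xi\sim\mathcal N(0,I)$, all independent. Fix a smooth compactly supported $\tau_1$ with $\tau_1(s)=s$ on $[-1,1]$ and $|\tau_1(s)|\le|s|$. Put $\tau(s)=K\tau_1(s/K)$. Fix a smooth $\chi_0\colon\mathbb R\to[0,1]$ that vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$.

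With $u=x/|x|$, define
$$S(u)=\ell\,\tau\Big(\frac{2\,\xi\cdot u}\ell\Big)\,\tau\Big(\frac{H(u)}K\Big),\qquad f^\circ(x)=\frac{|x|^2}2+\chi_0\Big(\frac{|x|^2}d\Big)\big(H+G+S\big)(u).$$
We treat two cases.

- **(a)** Take $A=K^{1/4}$ and $f=f^\circ$. Put $E=\emptyset$.
- **(b)** Take $A^2=C_1+8K^{-1}\log(1/q)$ for a large constant $C_1$, and suppose $A\le K^{1/4}$. Let $f=|x|^2/2$ on $E=\{x:|H(u)|>AK\}$, and $f=f^\circ$ elsewhere.

In both cases we show that $N\le cK^2/(A^2\ell^7)$ evaluations do not suffice. This implies the theorem, since (a) covers the values of $q$ excluded from (b).

**Step 2: the conditions hold with probability at least $0.98$.** By Lemma A.3 and Markov's inequality, the following hold with probability at least $0.99$, uniformly on $|x|\ge\sqrt d/2$:
$$|\nabla_xH|\lesssim\sqrt{Kp\ell}=K/\ell,\qquad|\nabla_x(\xi\cdot u)|\le4,\qquad\|\nabla_x^2(\xi\cdot u)\|\lesssim d^{-1/2}.$$
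On the same event, $H$ and $G$ have values, $x$-gradients and $x$-Hessians bounded by $K^{C}\sqrt d$, $K^{C}$ and $K^{C}/\sqrt d$ respectively.

We have $|\tau|\lesssim K$, $|\tau'|\lesssim1$ and $|\tau''|\lesssim1/K$. Each term of $\nabla_x^2S$ that is a product of two first derivatives is therefore $\mathcal O(1/\ell)$. All other terms of $\nabla^2f^\circ-I$, including those from $\chi_0$, are $K^{\mathcal O(1)}/\sqrt d$. Hence $\|\nabla^2f^\circ-I\|\le\frac13$ once $d$ exceeds a sufficiently large power of $K$.

Next put $Y=|H|+|G|+|S|$. Since $|S|\le((\xi\cdot u)^2+H^2/K)/\sqrt K$, at each fixed point we have $\mathbb EY\lesssim\sqrt K$ and $\mathbb Ee^{2Y}\le e^{CK}$. With probability $1-o(1)$, therefore,
$$\mathbb E_\mu Y\le K,\qquad\mathbb E_\mu e^{2Y}\le e^{CK},\qquad\mu(E)\le e^{-A^2K/4}.$$
On this event, every measure $\nu\propto e^{-\varphi}\mu$ with $|\varphi|\le Y$ satisfies
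$$\mathrm{KL}(\mu\|\nu)\le CK,\qquad R_2(\nu\|\mu)\le CK,\qquad\nu(E)\le qe^{-K}.\tag{4.15}$$
The last bound uses (2.1) and the choice of $A$. Taking $\nu=\Pi$ and $\nu=\Pi^\circ$ verifies both conditions.

**Step 3: the target is shifted along $\xi$.** We use a second-moment and planting argument, as in [ACO08]. Let
$$\Pi_G\propto e^{-G}\mu,\qquad w=e^{-H-S},\qquad\Pi^*\propto w\,\Pi_G.$$
The unnormalised densities of $\Pi$ and $\Pi^*$ agree outside $E\cup\{|x|^2<d/2\}$. By (4.15) and (2.1), their total variation distance is $o(1)$ with probability $1-o(1)$.

Condition on a field $G$ with $R_2(\Pi_G\|\mu)\le CK$. The mean $\bar w=\mathbb Ew(u)$ does not depend on $u$, and $\|w(u)\|_2\le e^{CK}\bar w$. Put $\varrho=K^{-2}$. If $|u\cdot u'|\le\varrho$, both components of $(H,\xi\cdot u)$ have correlation at most $\varrho$ in modulus between $u$ and $u'$. Gaussian hypercontractivity [BGL14] and interpolation give
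$$\mathbb E\,w(u)w(u')\le\|w(u)\|_{1+\varrho}^2\le\bar w^2\big(\|w(u)\|_2/\bar w\big)^{4\varrho}=(1+o(1))\,\bar w^2.$$
The remaining pairs have $\Pi_G^{\otimes2}$-mass at most $e^{CK-cd/K^4}$, so they contribute $o(\bar w^2)$. Thus $\mathbb E|\mathbb E_{\Pi_G}w/\bar w-1|=o(1)$.

It follows that the joint law of $(H,\xi,x)$ with $x\sim\Pi^*$ is within $o(1)$ of the law obtained by drawing $x\sim\Pi_G$ independently and reweighting by $w(u)/\bar w$. Under the latter, $(H(u),\xi\cdot u)$ has density proportional to $e^{-S}$ with respect to $\mathcal N(-K,K)\otimes\mathcal N(0,1)$.

Write $H(u)/K=-1+Z/\sqrt K$ with $Z$ standard normal. Then $S\to-2\,\xi\cdot u$ pointwise, and $|S|\le2|\xi\cdot u|(1+|Z|/\sqrt K)$. By dominated convergence, the law of $\xi\cdot u$ tends to $\mathcal N(2,1)$. So $\mathbb E\,\Pi(\xi\cdot x\le0)\le0.03$ for large $K$. The output $\hat x$ of a correct algorithm must therefore satisfy
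$$\Pr(\xi\cdot\hat x\le0)\le0.03+\tfrac13+0.02<0.39.\tag{4.16}$$

**Step 4: few evaluations do not reveal $\xi$.** Consider an oracle which, for a query in direction $u$, returns $H(u)$. If $|H(u)|\le AK$, it also returns $G(u)+a(u)$. In case (b), the answers with $a=S$ determine $f$. In case (a) they do so as long as no query has $|H(u)|>AK$.

Let $\Pr_0$ and $\Pr_1$ be the joint laws of $\xi$, $H$, the algorithm's random seed and the answers, for $a=0$ and for
$$a_1(u)=2\,(\xi\cdot u)\,H(u)/K$$
respectively. Let $U$ be the set of queried directions with $|H(u)|\le AK$.

Condition on $\xi$, $H$ and the seed. Each new value of $G$ is conditionally Gaussian, and $a_1$ changes only its conditional mean. The squares of these changes, divided by the conditional variances, sum to $\|a_1\|^2_{K\Gamma}$ on $U$. By the chain rule,
$$\mathrm{KL}(\Pr\nolimits_0\|\Pr\nolimits_1)=\frac1{2K}\,\mathbb E_0\|a_1\|_\Gamma^2=\frac2K\,\mathbb E_0\big\|u\mapsto uH(u)/K\big\|_\Gamma^2.$$
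The second equality holds because $\xi$ is independent of everything else under $\Pr_0$.

Let $T$ be the element of least norm with $\langle T,\phi_u\rangle=H(u)/K$ at all queried directions. Under $\Pr_0$, condition on $G$ and the seed. Then $K\|T\|^2$ is a sum of at most $N$ squared standard normal innovations of $H$, so $\mathbb E_0\|T\|^2\le N/K$. Lemma 4.5 gives
$$\mathrm{KL}(\Pr\nolimits_0\|\Pr\nolimits_1)\lesssim\frac N{K^2}+\frac{NA^2\ell^7}{K^2}.$$
For $N\le cK^2/(A^2\ell^7)$ with $c$ small, the two laws are within $0.03$ in total variation.

Let $\mathcal A$ be the event that some query has $|\xi\cdot u|>K$ or, in case (a), has $|H(u)|>AK$. The second alternative forces $\|T\|>K^{1/4}$, so $\Pr_0(\mathcal A)\le0.02$. Outside $\mathcal A$ we have $S=a_1$ on $U$, and the true experiment coincides with that of $\Pr_1$.

Under $\Pr_0$ the output is independent of $\xi$, so $\Pr_0(\xi\cdot\hat x\le0)\ge\frac12$. In the true experiment, therefore,
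$$\Pr(\xi\cdot\hat x\le0)\ge\tfrac12-0.02-0.03=0.45.$$
This contradicts (4.16). ∎

## References

- [ACO08] D. Achlioptas, A. Coja-Oghlan. Algorithmic barriers from phase transitions. *FOCS*, 2008.
- [ALPW24] C. Andrieu, A. Lee, S. Power, A. Q. Wang. Explicit convergence bounds for Metropolis Markov chains: isoperimetry, spectral gaps and profiles. *Ann. Appl. Probab.* 34, 2024.
- [AMS94] S. Aida, T. Masuda, I. Shigekawa. Logarithmic Sobolev inequalities and exponential integrability. *J. Funct. Anal.* 126, 1994.
- [AS94] S. Aida, I. Shigekawa. Logarithmic Sobolev inequalities and spectral gaps: perturbation theory. *J. Funct. Anal.* 126, 1994.
- [Bal+16] C. Baldassi et al. Unreasonable effectiveness of learning neural networks. *PNAS* 113, 2016.
- [BGL14] D. Bakry, I. Gentil, M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators*. Springer, 2014.
- [BN21] J. Bohr, R. Nickl. On log-concave approximations of high-dimensional posterior measures and stability properties in non-linear inverse problems. arXiv:2105.07835.
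- [CCSW22] Y. Chen, S. Chewi, A. Salim, A. Wibisono. Improved analysis for a proximal algorithm for sampling. *COLT*, 2022. arXiv:2202.06386.
- [CD18] S. Chatterjee, P. Diaconis. The sample size required in importance sampling. *Ann. Appl. Probab.* 28, 2018.
- [CF05] J. A. Christen, C. Fox. Markov chain Monte Carlo using an approximation. *J. Comput. Graph. Statist.* 14, 2005.
- [DGR02] A. Doucet, S. Godsill, C. Robert. Marginal maximum a posteriori estimation using Markov chain Monte Carlo. *Stat. Comput.* 12, 2002.
- [GLL22] S. Gopi, Y. T. Lee, D. Liu. Private convex optimization via exponential mechanism. *COLT*, 2022.
- [KS26] R. Kutri, R. Scheichl. Fast-mixing Markov chains without gradients. arXiv:2606.27564.
- [KV25] Y. Kook, S. Vempala. Zeroth-order logconcave sampling. arXiv:2507.18021.
- [Leh13] J. Lehec. Representation formula for the entropy and functional inequalities. *Ann. Inst. H. Poincaré Probab. Statist.* 49, 2013.
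- [LST21] Y. T. Lee, R. Shen, K. Tian. Structured logconcave sampling with a restricted Gaussian oracle. *COLT*, 2021.
- [Lyk+23] M. Lykkegaard, T. Dodwell, C. Fox, G. Mingas, R. Scheichl. Multilevel delayed acceptance MCMC. *SIAM/ASA J. Uncertain. Quantif.* 11, 2023.
- [Nea01] R. Neal. Annealed importance sampling. *Stat. Comput.* 11, 2001.
- [NW20] R. Nickl, S. Wang. On polynomial-time computation of high-dimensional posterior measures by Langevin-type algorithms. arXiv:2009.05298.
- [Ope26] OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, github.com/openai/math, 2026.
- [RR07] A. Rahimi, B. Recht. Random features for large-scale kernel machines. *NeurIPS*, 2007.
- [Til26] The dimension-free query complexity of exact Gaussian tilting. arXiv:2612.35381.
- [ZS26] H. Zhou, T. Suzuki. Towards the query complexity of sampling under strong log-concavity and log-Sobolev inequalities. arXiv:2611.05813.

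## A Technical Auxiliary Results

The results in this appendix are known. We include proofs of the forms used above.

**Proof of (2.4).** Let $\Theta(r)=\log\mathbb E_\nu e^{r\varphi^2}$. The log-Sobolev inequality for $e^{r\varphi^2/2}$ gives $r(1-2vr)\Theta'\le\Theta$. Thus $(1-2vr)\Theta(r)/r$ is non-increasing on $r<1/(2v)$, with value $\mathbb E_\nu\varphi^2$ at zero. For either sign of $r$, this gives $\Theta(r)\le r\,\mathbb E_\nu\varphi^2/(1-2vr)$, which implies (2.4). ∎

The next lemma is a quantitative case of the perturbation theory in [AS94].

**Lemma A.1.** *Let $\pi$ satisfy $\mathrm{LSI}(\sigma^2)$, and let $\nu=e^{-V}\pi$ be a probability measure. If $\log\mathbb E_\pi e^{V+2\sigma^2|\nabla V|^2}\le\frac12$, then $\nu$ satisfies $\mathrm{LSI}(C\sigma^2)$.*

**Proof.** Applying the inequality for $\pi$ to $ue^{-V/2}$ gives
$$\mathrm{Ent}_\nu(u^2)\le4\sigma^2\,\mathbb E_\nu|\nabla u|^2+\mathbb E_\nu\big[u^2(V+\sigma^2|\nabla V|^2)\big].$$
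By the Donsker–Varadhan inequality, the last term is at most $\frac12\mathrm{Ent}_\nu(u^2)+\frac14\mathbb E_\nu u^2$. Hence
$$\mathrm{Ent}_\nu(u^2)\le8\sigma^2\,\mathbb E_\nu|\nabla u|^2+\tfrac12\mathbb E_\nu u^2.$$
If $u$ vanishes on a set of measure at least $\frac12$, then $\mathrm{Ent}_\nu(u^2)\ge(\log2)\,\mathbb E_\nu u^2$, so $\mathbb E_\nu u^2\le42\sigma^2\mathbb E_\nu|\nabla u|^2$. Splitting a general $u$ at its median gives a Poincaré inequality with the same constant. Rothaus' inequality $\mathrm{Ent}(u^2)\le\mathrm{Ent}((u-\mathbb Eu)^2)+2\,\mathrm{Var}\,u$ [BGL14] completes the proof. ∎

**Lemma A.2.** *If $\nabla g$ is $L$-Lipschitz, $\nu\propto e^{-g}$ and $\rho\le e^{K_0}\nu$, then $\mathbb E_\rho|\nabla g|^2\le4L(K_0+d)$.*

**Proof.** Integrating $e^{-g(x-a)}\ge e^{-g(x)+a\cdot\nabla g(x)-L|a|^2/2}$ gives $\mathbb E_\nu e^{a\cdot\nabla g}\le e^{L|a|^2/2}$. Averaging over $a\sim\mathcal N(0,I/(2L))$ gives $\mathbb E_\nu e^{|\nabla g|^2/(4L)}\le2^{d/2}$. Now apply Jensen's inequality under $\rho$. ∎

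**Lemma A.3.** *Let $X$ be a smooth centred Gaussian field near $\mathbb S$. Suppose its derivatives of order $i\le3$ along unit vectors have standard deviation at most $ab^i$, where $b\ge2$. Then, for $i\le2$,*
$$\mathbb E\sup_{u\in\mathbb S}\|\nabla^iX(u)\|_{\rm op}\lesssim ab^i\sqrt{d\log b}.$$

**Proof.** Consider the process $\partial_e^iX(u)/(ab^i)$, indexed by $(u,e)\in\mathbb S\times\mathbb S$. It has variance at most $1$, and its canonical metric is at most $C(b|u-u'|+|e-e'|)$. Its covering number at radius $\varepsilon\le2$ is therefore at most $(Cb/\varepsilon)^{2d}$. Dudley's entropy bound gives the claim. ∎
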